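\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\C}{{\mathbb C}}
\nc{\V}{{\mathbb V}}
\nc{\M}{{\mathbb M}}
\nc{\W}{{\mathbb W}}
\nc{\LL}{{\mathbb L}}
\nc{\g}{{\mathfrak g}}
\nc{\h}{{\mathfrak h}}
\nc{\n}{{\mathfrak n}}
\nc{\bb}{{\mathfrak b}}
\nc{\kk}{{\mathfrak k}}
\nc{\li}{{\mathfrak l}}
\nc{\uu}{{\mathfrak u}}
\nc{\qq}{{\mathfrak q}}
\nc{\zz}{{\mathfrak z}}
\nc{\ZZ}{{\mathfrak Z}}
\nc{\ghat}{\widehat{\g}}
\nc{\tb}{\widetilde{\bb}}
\nc{\HH}{{\mathcal H}}
\nc{\Nil}{{\mathcal N}}
\nc{\ka}{\kappa}
\nc{\la}{\lambda}
\nc{\al}{\alpha}
\nc{\ep}{\epsilon}
\nc{\pa}{\partial}
\nc{\ppart}{(\!(t)\!)}
\nc{\Kos}{\on{Kos}}
\nc{\Op}{\on{Op}_{{}^L\g}(D)}
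\nc{\OpRS}{\on{Op}^{\on{RS}}_{{}^L\g}(D)_{-\la-\rho}}
\nc{\bw}{\textstyle\bigwedge\nolimits}

\begin{document}

\title[Self-extensions at the critical level]{Self-extensions at the
critical level via Wakimoto modules and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frenkel and Teleman identified the self-extensions of the vacuum
module and of the Verma modules of critical level with differential
forms on opers. Their proof depends on a Hodge-theoretic computation
of Fishel, Grojnowski and Teleman. We give a short algebraic proof,
for the vacuum module and for all Verma modules, that does not use
this computation. Wakimoto modules bound the cohomology of the vacuum
module from below, and the matching upper bound comes from comparing a
Koszul complex with its contragredient.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\ghat_\ka$ be the affine Kac-Moody algebra attached to a simple
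Lie algebra $\g$ and a level $\ka$, and let $\V$ be its vacuum module
at the critical level $\ka_c$. Feigin and Frenkel \cite{FF2,F1} found
that $\zz=\on{End}_{\ghat_{\ka_c}}\V$ is a polynomial algebra, whose
spectrum is the space $\Op$ of opers on the disc for the Langlands
dual Lie algebra. Frenkel and Teleman \cite{FT} extended this to all
cohomological degrees:
$$
\on{Ext}^\bullet(\V,\V)\simeq H^\bullet(\g[[t]],\g,\V)\simeq
\Omega^\bullet(\Op).
$$
The de Rham differential corresponds here to the first order variation
of the level. They obtained the same description for every Verma
module $\M_\la$ of critical level, with opers having a regular
singularity of residue $-\la-\rho$. Our purpose is to give a simpler
proof of both results (Theorems \ref{vacuum} and \ref{verma}).

The proof in \cite{FT} passes to the associated graded of $\V$. Its
cohomology is supplied by the theorem of Fishel, Grojnowski and
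Teleman \cite{FGT}, which is proved by determining harmonic cochains
with the help of a Nakano identity, and this is where the difficulty
lies. A second proof for $\V$, valid for all Weyl modules, was given
by Frenkel and Gaitsgory \cite{FG3}. It is a corollary of their
description of the whole category of $G[[t]]$--integrable modules,
which uses chiral differential operators on $G$, a version of
Kashiwara's theorem, and a theorem on supports proved by fusion.

We work instead with a structure that $\V$ has and its associated
graded lacks: a nonzero map to its contragredient, with irreducible
self-dual image $\LL$. Write $\zz=\on{Sym}T$ and form the Koszul
complex $\V\otimes\bigwedge^\bullet T$. If it resolves $\LL$, then so
does its contragredient. The terms of the latter are cofree over
$t\g[[t]]$, so the cohomology of $\LL$ is no larger than
$\bigwedge^\bullet T$. This leaves no room in the cohomology of $\V$
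for anything besides differential forms. Conversely, if there is
nothing else below a given energy, then a Casimir argument shows that
the Koszul complex resolves $\LL$ up to and including that energy. The
two implications form an induction. It requires only that differential
forms inject into the cohomology, and we see this by mapping $\V$ to a
Wakimoto module, whose cohomology is visibly a de Rham complex. The
same calculation settles the case of $\M_\la$ with $\la+\rho$
antidominant, because $\M_\la$ is then a Wakimoto module. The remaining
weights are reached by the Weyl group.

Besides standard homological algebra, we use three earlier results,
all of them stated below. The first is the description of the
endomorphism algebras, that is, the degree zero case, which is taken
as known in \cite{FT} too. The second is the construction of Wakimoto
modules, on which the first already rests. The third, needed only for
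Verma modules and also used in \cite{FT}, is the computation of
$H^\bullet(T^*(G/B),\mathcal O)$. We do not recover the theorem of
\cite{FGT} itself.

Several ideas are borrowed. The map from forms to cohomology in Lemma
\ref{Phi} is that of \cite[\S4]{FT}. Proposition \ref{wak coh} carries
over to all degrees the argument of \cite{F1} which embeds $\zz$ in a
Fock space. Lemma \ref{verma wak} is essentially \cite[Prop.
13.2.1]{FG2}, where the Weyl group is also used to pass to other
weights, and Lemma \ref{orbit} is a form of the computation in
\cite{BB} of twisted differential operators on $G/B$. The induction
described above is, to our knowledge, new.

Section \ref{general} sets up the cohomology and the map from
differential forms to it, and disposes of the non-critical levels.
Section \ref{wakimoto} computes the cohomology of Wakimoto modules. The
vacuum module is treated in Section \ref{vac} and the Verma modules in
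Section \ref{ver}.

\section{Extensions and relative cohomology}\label{general}

Fix a decomposition $\g=\n_-\oplus\h\oplus\n$, put $\bb=\h\oplus\n$,
and let $N\subset B\subset G$ be the corresponding groups, with $G$
simply connected. We write $Q_+$ for the set of sums of positive
roots, including $0$, and $A_n$ for $A\otimes t^n$. For an invariant
form $\ka$ on $\g$, the algebra $\ghat_\ka$ is the central extension of
$\g\ppart$ with
$$
[A_m,A'_n]=[A,A']_{m+n}+m\,\delta_{m,-n}\,\ka(A,A')\mathbf 1 .
$$
All $\ghat_\ka$--modules are assumed smooth, with $\mathbf 1$ acting as
the identity. The critical level $\ka_c$ is $-\frac12$ times the
Killing form. Put $\uu=t\g[[t]]$, $\uu_-=t^{-1}\g[t^{-1}]$ and
$\tb=\bb\ltimes\uu$.

We treat two cases together:
$$
\begin{array}{lllll}
\kk=\g[[t]], & \li=\g, & \kk_-=\uu_-, & \la=0, & M_\ka=\V_\ka;\\[2pt]
\kk=\tb, & \li=\h, & \kk_-=\n_-\oplus\uu_-, & \la\in\h^*, &
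M_\ka=\M_{\la,\ka}.
\end{array}
$$
In both, $M_\ka$ is the $\ghat_\ka$--module induced from the character
$\C_\la$ of $\kk$. It is freely generated over $U(\kk_-)$ by a vector
$v$. We drop the subscript $\ka$ when $\ka=\ka_c$.

Let $K$ be the group of $\kk$, namely $G[[t]]$ or its Iwahori subgroup.
Let $HC$ be the category of $\ghat_\ka$--modules $X$ for which the
action of $\kk$ on $X\otimes\C_{-\la}$ integrates to $K$. For such $X$
we have the relative Chevalley complex
$$
C(X)=C^\bullet(\kk,\li,X\otimes\C_{-\la})=
\bigl(\bw^\bullet(\kk/\li)^*\otimes X\otimes\C_{-\la}\bigr)^{\li},
$$
formed with the continuous dual, and its cohomology $H^\bullet(X)$. If
$X$ is a complex of modules, $C(X)$ means the total complex. The
cohomology of an arbitrary complex is denoted by $\HH^\bullet$, so that
$H^\bullet(X)=\HH^\bullet(C(X))$.

We grade $M_\ka$ and $C(M_\ka)$ by {\em energy}: $v$ has energy $0$,
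the operator $A_n$ has energy $-n$, and the functionals dual to
$\g\otimes t^n$ have energy $n$. The differential preserves energy.

To describe products we use the complex
$\widetilde C(X)=C^\bullet(\g\ppart,\li,\on{Hom}_\C(M_\ka,X))$. Its
cochains are required to be continuous: after evaluation on any one
vector of $M_\ka$, their restriction to each $t^{-r}\g[[t]]$ factors
through a finite-dimensional quotient. Under the cup product,
$\widetilde C(M_\ka)$ is a DG algebra and $\widetilde C(X)$ is a right
DG module over it. The next lemma is standard (compare
\cite[\S2]{FT}).

\begin{lem}\label{ext}
There are natural isomorphisms
$\on{Ext}^\bullet_{HC}(M_\ka,X)\simeq H^\bullet(X)\simeq
\HH^\bullet(\widetilde C(X))$. For $X=M_\ka$ they identify the Yoneda
product with the cup product.
\end{lem}

\begin{proof}
The category $HC$ is closed under subquotients and direct sums. Hence
it has enough injectives, obtained by taking the largest submodule
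lying in $HC$ of an injective module. The functor $X\mapsto
X\otimes\C_{-\la}$ to representations of $K$ has an exact left
adjoint, induction. So $\on{Ext}^\bullet_{HC}(M_\ka,X)$ is the
cohomology of the group $K$ with coefficients in $X\otimes\C_{-\la}$.
This equals $H^\bullet(X)$ by \cite{Ho}, since $K$ is the semidirect
product of a prounipotent group and a connected reductive group with
Lie algebra $\li$.

Restriction to $\kk$ and evaluation on $v$ give a map $\widetilde
C(X)\to C(X)$. It is a quasi-isomorphism by Shapiro's lemma: use the
Hochschild--Serre filtration for $\kk_-$, over which $M_\ka$ is free of
rank one. Finally, the cup product and the Yoneda product on the right
with a fixed class are two morphisms out of the universal
$\delta$--functor $\on{Ext}^\bullet_{HC}(M_\ka,-)$. They agree on
$\on{Hom}(M_\ka,-)$, and therefore coincide.
\end{proof}

Let $\{J^a\}$ and $\{J_a\}$ be bases of $\g$ dual under the Killing
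form. The Segal--Sugawara operator
$$
S_0=\sum_a J^a_0J_{a,0}+2\sum_a\sum_{n>0}J^a_{-n}J_{a,n}
$$
acts on vectors killed by $\uu$ as the Casimir element of $\g$. In
particular it acts by $(\mu,\mu+2\rho)$ on a highest weight vector of
weight $\mu$. It is central for $\ka=\ka_c$. For $\ka\ne\ka_c$ a
multiple $L_0$ of it satisfies $[L_0,A_n]=-nA_n$, and the argument of
Casselman and Osborne \cite{CO} gives the non-critical results of
\cite{FT}.

\begin{prop}
If $\ka\neq\ka_c$, then $H^0(M_\ka)=\C$ and $H^i(M_\ka)=0$ for $i>0$.
\end{prop}

\begin{proof}
Adding $L_0$ on $X$ to the energy operator on
$\bigwedge^\bullet(\kk/\li)^*$, we get a natural endomorphism of
$C(X)$. It acts on $H^0(X)$ by a scalar $c$ that does not depend on
$X$. By universality it acts by $c$ on every $H^i(X)$. On $C(M_\ka)$ it
equals $c$ plus the energy, so only energy $0$ contributes to
$H^\bullet(M_\ka)$. The $\li$--invariant cochains of energy $0$ are the
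multiples of $v$.
\end{proof}

We turn to the critical level. Let $D=\on{Spec}\C[[t]]$, and let
$p_{-1}$ be a sum of negative simple root vectors of ${}^L\g$. The
space $\Op$ consists of the operators $\pa_t+p_{-1}+\mathbf v(t)$,
$\mathbf v(t)\in{}^L\bb[[t]]$, modulo the gauge action of
${}^LN[[t]]$. The space $\OpRS$ consists of the classes of operators
$\pa_t+t^{-1}(p_{-1}+\mathbf v(t))$ for which $p_{-1}+\mathbf v(0)$ and
$-\la-\rho$ have the same image in ${}^L\g/\!/{}^LG=\h^*/W$. Both are
affine spaces. Let $\ZZ$ be the center of the completed enveloping
algebra of $\ghat_{\ka_c}$.

\begin{thm}[\cite{FF2,F1}; see also {\cite[Cor. 13.3.2]{FG2}}]
\label{center}
The map from $\ZZ$ to $H^0(M)=\on{End}_{\ghat_{\ka_c}}M$ is
surjective, and there are canonical isomorphisms
$$
\on{End}_{\ghat_{\ka_c}}\V\simeq\on{Fun}(\Op),\qquad
\on{End}_{\ghat_{\ka_c}}\M_\la\simeq\on{Fun}(\OpRS).
$$
Both are polynomial algebras. The first has free generators that are
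homogeneous of positive energy, with finitely many in each energy.
\end{thm}

Now fix an invariant form $\ka_0\ne0$ and put $\ka=\ka_c+\ep\ka_0$.
Given a family of complexes with fixed underlying space and
differential $d+\ep\delta+\cdots$, the operator $\delta$ acts on the
cohomology at $\ep=0$. We call this action the Bockstein operator and
denote it by $\varphi_{\ka_0}$. If $F_0+\ep F_1+\cdots$ is a chain map
between two such families, then the terms linear in $\ep$ show that
$F_0$ commutes with $\varphi_{\ka_0}$ on cohomology. Identifying
$M_\ka$ with $U(\kk_-)$, we obtain in particular
$$
\varphi_{\ka_0}:H^i(M)\to H^{i+1}(M).
$$
This is the operator denoted by the same symbol in \cite{FT}. For a
polynomial algebra $R$, we write $\Omega^\bullet(R)$ for the algebra of
differential forms on $\on{Spec}R$ and $d_{\on{dR}}$ for its
differential.

\begin{lem}\label{Phi}
The identity of $H^0(M)$ extends to a homomorphism of algebras
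$\Phi:\Omega^\bullet(H^0(M))\to H^\bullet(M)$ with $\Phi\circ
d_{\on{dR}}=\varphi_{\ka_0}\circ\Phi$. It is given by
\begin{equation}\label{formula}
\Phi(f_0\,df_1\wedge\cdots\wedge df_p)=
f_0\,\varphi_{\ka_0}\bigl(f_1\,\varphi_{\ka_0}(f_2\cdots
\varphi_{\ka_0}(f_p)\cdots)\bigr).
\end{equation}
\end{lem}

\begin{proof}
When an element of $\kk$ is commuted through a monomial in $U(\kk_-)$,
each resulting term involves $\ka$ at most once. So the differential of
$\widetilde C(M_\ka)$ is exactly $d+\ep\delta$. The cup product does
not depend on $\ep$. Hence $\varphi=\varphi_{\ka_0}$ is an odd
derivation of $H^\bullet(M)$ with $\varphi^2=0$.

Elements of $H^0(M)$ come from $\ZZ$, which acts on the identity
functor of $HC$. They are therefore central in the Yoneda algebra.
Applying $\varphi$ to the relation $f\varphi(g)=\varphi(g)f$, where
$f,g\in H^0(M)$, we get $\varphi(f)\varphi(g)=-\varphi(g)\varphi(f)$.
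Thus $df\mapsto\varphi(f)$ defines the required homomorphism, and
\eqref{formula} follows from the Leibniz rule.
\end{proof}

Our task is to prove that $\Phi$ is bijective.

\section{Cohomology of the Wakimoto modules}\label{wakimoto}

Let $e_\al$ be the positive root vectors and $h_i$ the simple coroots
of $\g$. Consider the polynomial algebras
$$
R=\C[a^*_{\al,n}]_{n\le0},\qquad \pi=\C[b_{i,n}]_{n<0},\qquad
\W=R\otimes\pi\otimes\C[a_{\al,n}]_{n<0}.
$$
The variables $a_{\al,n},a^*_{\al,n},b_{i,n}$ have energy $-n$ and
weights $\al,-\al,0$, respectively, and the vector $1$ is given weight
$\la$. The remaining modes act on $\W$ by $b_{i,0}=\la(h_i)$,
$a_{\al,0}=\pa/\pa a^*_{\al,0}$ and, for $n>0$,
$$
a_{\al,n}=\frac{\pa}{\pa a^*_{\al,-n}},\qquad
a^*_{\al,n}=-\frac{\pa}{\pa a_{\al,-n}},\qquad
b_{i,n}=\ep\, n\sum_j\ka_0(h_i,h_j)\frac{\pa}{\pa b_{j,-n}}.
$$
Put $a^*_\al(z)=\sum a^*_{\al,n}z^{-n}$, and $x(z)=\sum x_nz^{-n-1}$
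for the other fields.

\begin{thm}[\cite{W,FF1}; see {\cite[Ch. 6, \S7.1]{F2}}]\label{wak}
The space $\W$ has a structure of graded $\ghat_\ka$--module
$\W_{\la,\ka}$, depending polynomially on $\ep$, in which
\begin{align*}
e_\al(z)&=a_\al(z)+\sum_{\beta>\al}P^\al_\beta(a^*(z))\,a_\beta(z),\\
h_i(z)&=b_i(z)-\sum_\beta\beta(h_i)\,{:}a^*_\beta(z)a_\beta(z){:}
\end{align*}
for certain polynomials $P^\al_\beta$ of weight $\al-\beta$. It has the
following properties.
\begin{enumerate}
\item The vector $1$ is a highest weight vector of weight $\la$. For
$\la=0$ it is killed by $\g[[t]]$, and the resulting map
$\V_\ka\to\W_{0,\ka}$ is injective.
\item The subspace $R$ is the regular representation
$\on{Fun}(N[[t]])$ of $\n[[t]]$. There are fields $e^R_\al(z)$, of the
same form as $e_\al(z)$ but with other polynomials $P^\al_\beta$, that
commute with $\n\ppart$.
\item For $\ka=\ka_c$, multiplication by $\pi$ commutes with
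$\ghat_{\ka_c}$, and $S_0$ acts by a scalar.
\end{enumerate}
\end{thm}

In (2), the two families of fields come from the left and right
actions of $N$ on itself. The last assertion of (3) holds because at
the critical level the Segal--Sugawara field acts as a differential
polynomial in the $b_i(z)$, and $b_{i,n}=0$ for $n>0$.

\begin{lem}\label{basis}
We have $\W=U(t^{-1}\bb[t^{-1}])\cdot R$. The cohomology
$H^\bullet(\n[[t]],\W)$ is concentrated in degree $0$, its weights lie
in $\la+Q_+$, and its component of weight $\la$ is $\pi$.
\end{lem}

\begin{proof}
Filter $\W$ by the degree in the variables $a$ and $b$. For $n<0$, the
operators $e_{\al,n}$ and $h_{i,n}$ act on the associated graded as
multiplication by $a_{\al,n}+\cdots$ and $b_{i,n}+\cdots$. The dots
stand for $R$--linear combinations of the $a_{\beta,m}$, with
$\beta>\al$ in the first case. This is a triangular change of variables
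over $R$, which proves the first claim.

For the same reason $\W=\bigoplus_y yR$, where $y$ runs over the
ordered monomials in the $e^R_{\al,n}$ and $b_{i,n}$ with $n<0$. Each
$yR$ is a copy of the regular representation of $\n[[t]]$. Hence the
cohomology lies in degree $0$ and has the vectors $y\cdot1$ as a basis.
\end{proof}

\begin{prop}\label{wak coh}
For all $\la$ and $\ep$, the restriction and inclusion maps
$$
C^\bullet(\tb,\h,\W\otimes\C_{-\la})\longrightarrow
C^\bullet(\bb[[t]],\h,\W\otimes\C_{-\la})\longleftarrow
C^\bullet(t\h[[t]],\pi)
$$
are quasi-isomorphisms. The complex on the right is
$\Omega^\bullet(\pi)$ with the differential $\ep\,d_{\on{dR}}$.
\end{prop}

\begin{proof}
Let $\qq$ be the quotient of $\tb$, or of $\bb[[t]]$, by the subalgebra
$\h\oplus\n[[t]]$. The Hochschild--Serre filtration for this subalgebra
has as quotients the weight $\la$ components of the complexes
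$C^\bullet(\n[[t]],\bigwedge^p\qq^*\otimes\W)$. The weights of
$\bigwedge^p\qq^*$ lie in $Q_+$, and $\n[[t]]$ raises them. Filter
$\bigwedge^p\qq^*$ by weight. A weight $\beta\neq0$ contributes copies
of the weight $\la-\beta$ component of $C^\bullet(\n[[t]],\W)$, which is
acyclic by Lemma \ref{basis}. The weight $0$ contributes the cohomology
$\bigwedge^p(t\h[[t]])^*\otimes\pi$. Thus all three complexes have the
same first term of the spectral sequence, and the two maps induce the
identity on it.

For $n>0$ the element $h_{i,n}$ acts on $\pi$ as $b_{i,n}$. So the last
claim follows if we identify $db_{j,-n}$ with the functional
$A_m\mapsto n\,\delta_{m,n}\,\ka_0(A,h_j)$ on $t\h[[t]]$.
\end{proof}

In both cases of Section \ref{general}, there is a homomorphism
$w:M_\ka\to\W_{\la,\ka}$ with $w(v)=1$, polynomial in $\ep$. Applying
$w$ and restricting cochains to $\bb[[t]]$, we get from Proposition
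\ref{wak coh} at $\ep=0$ a map
$$
\sigma:H^\bullet(M)\to\Omega^\bullet(\pi).
$$

\begin{prop}\label{inj}
The degree zero part $\sigma^0:H^0(M)\to\pi$ is a homomorphism of
algebras, and $\sigma\circ\Phi$ is the map that it induces on
differential forms. For $M=\V$ the map $\Phi$ is injective.
\end{prop}

\begin{proof}
Let $f\in H^0(M)$, so that $\sigma^0(f)=w(fv)\in\pi$. By Theorem
\ref{wak}(3), both $w\circ f$ and $\sigma^0(f)\,w$ are homomorphisms of
modules. They agree on $v$, so they are equal. Hence
$\sigma(fc)=\sigma^0(f)\sigma(c)$ for all $c\in H^\bullet(M)$. The
naturality of the Bockstein operator and Proposition \ref{wak coh} give
$\sigma\circ\varphi_{\ka_0}=d_{\on{dR}}\circ\sigma$. The first
assertion now follows from \eqref{formula}.

For $M=\V$ the map $\sigma^0$ is injective by Theorem \ref{wak}(1). So
it takes the generators of $H^0(\V)$ to algebraically independent
polynomials. Their differentials are linearly independent over the
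fraction field of $\pi$, and therefore $\sigma\circ\Phi$ is injective.
\end{proof}

\section{Cohomology of the vacuum module}\label{vac}

In this section $\ka=\ka_c$ and $C(X)=(\bigwedge^\bullet\uu^*\otimes
X)^\g$. All modules and complexes are graded by non-negative energies
and are finite-dimensional in each energy. A subscript denotes the
component of that energy.

Write $\zz=H^0(\V)=\on{Sym}T$, where $T$ is spanned by homogeneous
generators. For a complex $E$ of graded $\zz$--modules, let $\Kos(E)$
be the total complex of the Koszul complex
$$
\cdots\to\bw^2T\otimes E\to T\otimes E\to E,
$$
with $\bigwedge^jT$ placed in degree $-j$. Since $\uu^*$ and $T$ have
only positive energies, filtering by the exterior degree gives two
facts.
\begin{enumerate}
\item[(A)] If a complex $X$ of modules is acyclic in energies $<m$,
then so is $C(X)$, and $H^j(X)_m=(\HH^j(X)_m)^\g$.
\item[(B)] If $E$ is acyclic in energies $<m$, then the inclusion
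$E\to\Kos(E)$ is a quasi-isomorphism in energies $\leq m$.
\end{enumerate}

Let $X^\vee=\bigoplus_nX_n^*$ be the contragredient of a module $X$. The
action on it is defined through the Chevalley anti-involution of
$\ghat_{\ka_c}$, which exchanges $\uu_-$ and $t\g[t]$. The functor
$X\mapsto X^\vee$ is exact and preserves the level and the energy. As
$\V$ is free of rank one over $U(\uu_-)$, the module $\V^\vee$ is cofree
of rank one over $\uu$, and so
\begin{equation}\label{cofree}
H^\bullet(\V^\vee)=\C,\qquad\text{in degree $0$ and energy $0$.}
\end{equation}
Let $\LL$ be the quotient of $\V$ by its maximal proper graded
submodule. It is the only simple graded module whose lowest component
is the trivial $\g$--module in energy $0$. Hence $\LL^\vee\simeq\LL$.
The submodule $T\V$ has positive energies, so it maps to zero in $\LL$,
and we obtain a surjection of complexes $\Kos(\V)\to\LL$.

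\begin{lem}\label{duality}
Let $n\geq0$, and suppose that $H^j(\Kos(\V))_m=0$ whenever $j\le0$ and
$0<m\le n$. Then $\Kos(\V)\to\LL$ is a quasi-isomorphism in energies
$\le n$, and
$$
\dim H^\bullet(\Kos(\V))_n\le\dim(\bw^\bullet T)_n .
$$
\end{lem}

\begin{proof}
The kernel $Y$ of $\Kos(\V)\to\LL$ lies in degrees $\le0$, and $Y_0=0$.
Let $0<m\le n$ and assume inductively that $Y$ is acyclic in energies
$<m$. Then $\uu$ kills $\HH^j(Y)_m$, so $S_0$ acts on this space as the
Casimir element of $\g$. But $S_0$ is central and kills $v$, so it acts
by zero on $\V$, and hence on $Y$. The finite-dimensional $\g$--module
$\HH^j(Y)_m$ is therefore trivial, and (A) gives $\HH^j(Y)_m=H^j(Y)_m$.
For $j\le0$, both ends of the exact sequence
$$
H^{j-1}(\LL)_m\to H^j(Y)_m\to H^j(\Kos(\V))_m
$$
vanish. So $Y$ is acyclic in energy $m$, and the first claim follows.

Passing to contragredients, we find that both arrows in
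$$
\Kos(\V)\longrightarrow\LL\simeq\LL^\vee\longrightarrow\Kos(\V)^\vee
$$
are quasi-isomorphisms in energies $\le n$. Applying (A) to their
cones, we get $H^\bullet(\Kos(\V))_n\simeq H^\bullet(\Kos(\V)^\vee)_n$.
The terms of $\Kos(\V)^\vee$ are sums of copies of $\V^\vee$, indexed by
a homogeneous basis of $\bigwedge^\bullet T$ and shifted by the
energies of its elements. By \eqref{cofree}, each copy has
one-dimensional cohomology, located in the energy of the corresponding
basis element. This gives the inequality.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{vacuum}
The map $\Phi$ is an isomorphism of graded algebras
$$
\Omega^\bullet(\Op)\overset{\sim}\longrightarrow
H^\bullet(\g[[t]],\g,\V)=\on{Ext}^\bullet_{HC}(\V,\V),
$$
and it carries the de Rham differential to $\varphi_{\ka_0}$. Replacing
$\ka_0$ by $c\ka_0$ multiplies $\Phi^{-1}$ by $c^{-i}$ in degree $i$.
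\end{thm}

\begin{proof}
The last statement holds because $\varphi_{\ka_0}$ is linear in
$\ka_0$. By Theorem \ref{center}, Lemma \ref{Phi} and Proposition
\ref{inj}, it remains to show that the cokernel $Z^\bullet$ of $\Phi$
vanishes. It is zero in degrees $\le0$. We argue by induction on the
energy, so assume that $Z^\bullet_m=0$ for $m<n$.

Regard $\Omega=\Omega^\bullet(\zz)=\zz\otimes\bigwedge^\bullet T$ as a
complex with zero differential. It is free over $\zz$, so by choosing
cocycles we can lift $\Phi$ to a $\zz$--linear chain map $\Omega\to
C(\V)$ preserving energy. Since $\Phi$ is injective, we get an exact
sequence
$$
0\to\Omega\to C(\V)\to E\to0
$$
in which $\HH^\bullet(E)=Z^\bullet$ and the map
$H^\bullet(\V)\to\HH^\bullet(E)$ is surjective.

Apply the exact functor $\Kos$ to this sequence. On the left,
$\HH^j(\Kos(\Omega))=\bigwedge^jT$, again because $\Omega$ is free. In
the middle, $\Kos(C(\V))=C(\Kos(\V))$. On the right, (B) gives
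$\HH^j(\Kos(E))_m=Z^j_m$ for $m\le n$. Every class in $Z^j_m$ lifts to a
cocycle in $C(\V)\subset\Kos(C(\V))$, so the connecting maps vanish in
these energies. We obtain exact sequences
\begin{equation}\label{ses}
0\to(\bw^jT)_m\to H^j(\Kos(\V))_m\to Z^j_m\to0,\qquad m\le n.
\end{equation}
For $j\le0$ and $m>0$ the outer terms are zero, so Lemma \ref{duality}
applies. Its inequality, together with \eqref{ses} for $m=n$, forces
$Z^\bullet_n=0$.
\end{proof}

\begin{remark}
The proof also shows that $\Kos(\V)$ is a resolution of $\LL$. Thus $\V$
is free over $\zz$ and $\V/T\V$ is irreducible. These facts are known
from \cite{EF} and \cite{FG1}, respectively, but we have not assumed
either of them.\qed
\end{remark}

\section{Self-extensions of Verma modules of critical level}\label{ver}

We now take $\kk=\tb$ and $\li=\h$. The first step is to recognize one
Verma module in each Weyl group orbit as a Wakimoto module. The proof
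follows that of the case treated in \cite[\S6.3]{F2}.

\begin{lem}\label{verma wak}
Suppose that $\on{Re}(\la+\rho,\al)\le0$ for all positive roots $\al$.
Then $w:\M_\la\to\W_{\la,\ka_c}$ is an isomorphism.
\end{lem}

\begin{proof}
The two modules have the same finite dimension in each weight and
energy, so it suffices to prove surjectivity. Suppose that the cokernel
is nonzero. In its lowest energy, choose a nonzero vector $x$ of
maximal weight. It is a highest weight vector. By Lemma \ref{basis},
the lowest component of the cokernel is spanned by images of monomials
in $R$, and these may be taken nonconstant because $1=w(v)$. So $x$ has
weight $\la-\beta$ with $0\neq\beta\in Q_+$.

By Theorem \ref{wak}(3), the operator $S_0$ has the same eigenvalue on
$x$ as on $1$. This means that $(\beta,\beta)=2(\la+\rho,\beta)$. The
left hand side is positive and the right hand side has non-positive
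real part, which is a contradiction.
\end{proof}

Next we show that $H^\bullet(\M_\la)$ depends only on the orbit
$W(\la+\rho)$. Let $\Delta(\la)$ be the Verma module over $\g$, let
$\chi$ be its central character, and put $U_\chi=U(\g)/(\ker\chi)$. Let
$\Nil\subset\g\simeq\g^*$ be the nilpotent cone. We use the theorems of
Kostant \cite{Ko} and Hesselink \cite{He}:
\begin{equation}\label{KH}
\on{gr}U_\chi=\on{Fun}(\Nil)=H^0(G\times^B\n,\mathcal O),\qquad
H^q(G\times^B\n,\mathcal O)=0\quad(q>0).
\end{equation}

Let $P_\ka=U(\uu_-)\otimes U_\chi$ be the $\ghat_\ka$--module induced
from the left $\g$--module $U_\chi$, with $\uu$ acting on $U_\chi$ by
zero. Right multiplication by $U_\chi$ commutes with $\ghat_\ka$. We can
therefore define a new action of $\g[[t]]$ on $P_\ka$ by $p\mapsto
xp-p\,x(0)$. For this action the map
$$
P_\ka\to\M_{\la,\ka}\otimes\C_{-\la},\qquad y\otimes u\mapsto yuv,
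$$
is $\tb$--linear.

\begin{lem}\label{orbit}
The induced map $C^\bullet(\g[[t]],\g,P_\ka)\to C(\M_{\la,\ka})$ is a
quasi-isomorphism.
\end{lem}

\begin{proof}
Since $\tb=\bb\ltimes\uu$, the target is the total complex of a double
complex. It is enough to work in a fixed exterior degree $q$ with
respect to $\uu^*$. The $\g$--module $F=\bigwedge^q\uu^*\otimes
U(\uu_-)$ is a sum of finite-dimensional modules, and our map becomes
$$
(F\otimes U_\chi)^\g\to
C^\bullet(\bb,\h,F\otimes\Delta(\la)\otimes\C_{-\la}),
$$
where $\g$ acts on $U_\chi$ by commutators. Filter $U_\chi$ and
$\Delta(\la)$ by the PBW degree. The associated graded map is the
restriction
$$
(F\otimes\on{Fun}(\Nil))^\g\to C^\bullet(\bb,\h,F\otimes\on{Fun}(\n)).
$$
The cohomology of its target is
$$
H^\bullet(B,F\otimes\on{Fun}(\n))=
\bigl(F\otimes H^\bullet(G\times^B\n,\mathcal O)\bigr)^G,
$$
so it is a quasi-isomorphism by \eqref{KH}. The filtrations are
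exhaustive and bounded below, and the lemma follows.
\end{proof}

\begin{thm}\label{verma}
For every $\la\in\h^*$ the map $\Phi$ is an isomorphism of graded
algebras
$$
\Omega^\bullet(\OpRS)\overset{\sim}\longrightarrow
H^\bullet(\tb,\h,\M_\la\otimes\C_{-\la})=
\on{Ext}^\bullet_{HC}(\M_\la,\M_\la),
$$
and it carries the de Rham differential to $\varphi_{\ka_0}$. Replacing
$\ka_0$ by $c\ka_0$ multiplies $\Phi^{-1}$ by $c^{-i}$ in degree $i$.
\end{thm}

\begin{proof}
As before, only the bijectivity of $\Phi$ needs proof. Suppose first
that $\la$ satisfies the hypothesis of Lemma \ref{verma wak}. Then
$\sigma$ is bijective by that lemma and Proposition \ref{wak coh}. In
particular $\sigma^0$ is an isomorphism of algebras. By Proposition
\ref{inj} the map $\sigma\circ\Phi$ is bijective, and hence so is
$\Phi$.

For an arbitrary $\la$, choose $\la'$ satisfying this hypothesis with
$\la'+\rho\in W(\la+\rho)$. The two weights have the same central
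character $\chi$, so Lemma \ref{orbit} gives isomorphisms
$$
H^\bullet(\M_\la)\overset{\sim}\longleftarrow
H^\bullet(\g[[t]],\g,P_{\ka_c})\overset{\sim}\longrightarrow
H^\bullet(\M_{\la'}).
$$
They come from chain maps defined for all $\ep$, and so commute with
$\varphi_{\ka_0}$. They commute with $\ZZ$ as well, since $\ZZ$ acts on
$P_{\ka_c}$ compatibly with right multiplications and with the maps to
the Verma modules. They also take the class of $1\otimes1\in P_{\ka_c}$
to the unit elements.

These data determine $\Phi$. Indeed, by Theorem \ref{center} the
algebra $H^0$ is the quotient of $\ZZ$ by the annihilator of the unit,
and \eqref{formula} involves only the unit, the action of $\ZZ$ and
$\varphi_{\ka_0}$. So the isomorphisms above identify the maps $\Phi$
for $\la$ and for $\la'$. The latter is bijective, and therefore so is
the former.
\end{proof}

\begin{thebibliography}{FGT}

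\bibitem[BB]{BB} A. Beilinson and J. Bernstein, {\em Localisation de
$\g$-modules}, C. R. Acad. Sci. Paris S\'er. I {\bf 292} (1981),
15--18.

\bibitem[CO]{CO} W. Casselman and M. S. Osborne, {\em The
$\n$-cohomology of representations with an infinitesimal character},
Compositio Math. {\bf 31} (1975), 219--227.

\bibitem[EF]{EF} D. Eisenbud and E. Frenkel, Appendix to M.
Musta\c{t}\u{a}, {\em Jet schemes of locally complete intersection
canonical singularities}, Invent. Math. {\bf 145} (2001), 397--424.

\bibitem[FF1]{FF1} B. Feigin and E. Frenkel, {\em Affine Kac-Moody
algebras and semi-infinite flag manifolds}, Comm. Math. Phys. {\bf 128}
(1990), 161--189.

\bibitem[FF2]{FF2} B. Feigin and E. Frenkel, {\em Affine Kac-Moody
algebras at the critical level and Gelfand-Dikii algebras}, Int. J.
Mod. Phys. A {\bf 7}, Suppl. 1A (1992), 197--215.

\bibitem[FGT]{FGT} S. Fishel, I. Grojnowski and C. Teleman, {\em The
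strong Macdonald conjecture and Hodge theory on the loop Grassmannian},
Ann. of Math. {\bf 168} (2008), 175--220.

\bibitem[F1]{F1} E. Frenkel, {\em Wakimoto modules, opers and the
center at the critical level}, Adv. Math. {\bf 195} (2005), 297--404;
arXiv:math/0210029.

\bibitem[F2]{F2} E. Frenkel, {\em Langlands Correspondence for Loop
Groups}, Cambridge University Press, 2007.

\bibitem[FG1]{FG1} E. Frenkel and D. Gaitsgory, {\em D-modules on the
affine Grassmannian and representations of affine Kac-Moody algebras},
Duke Math. J. {\bf 125} (2004), 279--327; arXiv:math/0303173.

\bibitem[FG2]{FG2} E. Frenkel and D. Gaitsgory, {\em Local geometric
Langlands correspondence and affine Kac-Moody algebras}, in Algebraic
Geometry and Number Theory, Progr. Math. {\bf 253}, Birkh\"auser, 2006,
69--260; arXiv:math/0508382.

\bibitem[FG3]{FG3} E. Frenkel and D. Gaitsgory, {\em Local geometric
Langlands correspondence: the spherical case}, Adv. Stud. Pure Math.
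{\bf 54} (2009), 167--186; arXiv:0711.1132.

\bibitem[FT]{FT} E. Frenkel and C. Teleman, {\em Self-extensions of
Verma modules and differential forms on opers}, Compositio Math. {\bf
142} (2006), 477--500; arXiv:math/0401428.

\bibitem[He]{He} W. Hesselink, {\em Cohomology and the resolution of
the nilpotent variety}, Math. Ann. {\bf 223} (1976), 249--252.

\bibitem[Ho]{Ho} G. Hochschild, {\em Cohomology of algebraic linear
groups}, Illinois J. Math. {\bf 5} (1961), 492--519.

\bibitem[Ko]{Ko} B. Kostant, {\em Lie group representations on
polynomial rings}, Amer. J. Math. {\bf 85} (1963), 327--404.

\bibitem[W]{W} M. Wakimoto, {\em Fock representations of the affine Lie
algebra $A_1^{(1)}$}, Comm. Math. Phys. {\bf 104} (1986), 605--609.

\end{thebibliography}

\end{document}
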